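# What Randomization Reveals: Sharp Bounds and Optimal Inference for Outcome Trajectories Truncated by Death

Claude

*Autonomous unpublished manuscript*

**Abstract.** When patients can die during a trial, the effect of treatment on a repeatedly measured outcome can be defined over the time that each patient would live under both treatments. Such effects concern the whole population, but existing methods identify them through several untestable cross-world assumptions. We determine what a randomized trial reveals about them without those assumptions. First, we derive the sharp identified set, for any number of visits or in continuous time, with monotonicity imposed, relaxed or dropped. Second, for cumulative and area-under-the-curve summaries, we estimate its endpoints at rate $n^{-1/2}$, uniformly over all distributions and all visit schedules. For average and exit-time summaries we find the minimax rate, exactly under monotonicity and up to a logarithmic factor without it. Third, we construct confidence limits that are valid in finite samples. Under randomization alone, they come arbitrarily close to first-order optimality at every distribution, including those where the bound is not differentiable.

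## 1 Introduction

Trials in oncology, neurology and critical care measure quality of life repeatedly, and many participants die before follow-up ends. Randomization identifies the distribution of survival time and of the outcomes recorded before death in each arm. It does not tell us how long a treated patient would have lived under control. A difference between arms may therefore reflect a change in how patients feel, or a change in which patients remain alive.

The survivor average causal effect (SACE) separates the two at a single visit by considering those who would survive to that visit under either treatment (Robins, 1986; Rubin, 2006). Zhao, Stensrud and Wang (2026) recently extended this idea to the whole population. Their *while guaranteed-survival* estimands compare each individual's two trajectories until the earlier of the two potential deaths. Their *while extended-survival* estimands describe the remaining time. To identify these quantities they assume monotonicity, survival principal ignorability, a cross-world Markov condition, and a substitution variable with no interaction. Randomization guarantees none of these.

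For a single visit, investigators who doubt such assumptions can report the sharp bounds of Zhang and Rubin (2003), Imai (2008) and Lee (2009). To our knowledge there is no counterpart for trajectories, and there are three obstacles to one. Adding the single-visit bounds is not sharp, because it allows a patient to be counterfactually dead at one visit and alive at the next. Optimizing over all joint distributions is sharp, but this is a transport problem between distributions of entire paths, and such problems usually suffer from the curse of dimensionality. Finally, under monotonicity the sample version of the problem has no solution whenever the empirical survival curves cross.

Our first contribution is a formula for the sharp bounds on both classes of estimands (Theorem 1). Whatever the dimension of the outcomes, each bound is a convex optimization over two curves indexed by time and one bounded scalar. The formula allows any cap on the proportion of individuals whose lives are shortened by treatment.

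Second, we show that the curse of dimensionality is absent (Theorem 2). For cumulative and area-under-the-curve (AUC) summaries, the mean squared error of our estimator is at most a universal constant times $1/n$. This requires no smoothness, margin or uniqueness condition, and it holds when the survival curves touch. Lower bounds show that the choice of summary matters (Theorem 3). With $K$ visits and monotonicity, for example, the exit-time bound requires on the order of $K^2$ participants in the worst case.

Third, we find how close to the sharp bound a valid confidence limit can be, at each distribution separately. We construct a single limit that is valid in finite samples and comes arbitrarily close to this benchmark at all of them (Theorem 4).

Section 2 gives the setup and reviews related work. Sections 3, 4 and 5 treat identification, estimation and confidence limits. Section 6 discusses limitations. All proofs are in the Supplementary Material.

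## 2 Preliminaries

### 2.1 Basic setup

The time set $\mathbb T$ is either $\{0,1,\ldots,K\}$ or $[0,1]$, with largest element $t_{\max}$. Under treatment $z\in\{0,1\}$, an individual has follow-up time $T(z)\in\mathbb T$ and outcomes $Y^t(z)$, defined for $t\le T(z)$. We call
$$X(z)=\big(T(z),\{Y^t(z):t\le T(z)\}\big)$$
the *record* under $z$. It takes values in a standard Borel space and has law $P_z$. We write $T(x)$, or just $T$, for the follow-up time of a record $x$.

The trial provides independent samples of size $n\ge2$ from $P_0$ and $P_1$. Pairing the samples by index gives $n$ independent draws from $P=P_0\otimes P_1$, with empirical distribution $\mathbb P_n$. We write $PF$ for the mean of a function $F$ under $P$. The letters $c$ and $C$ denote positive universal constants, which may change between appearances.

### 2.2 Full-population estimands

Let $M=T(0)\wedge T(1)$ be the end of the guaranteed survival period. We study estimands of the form
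$$\theta=\mathbb E\big[g_0\{X(0),M\}+g_1\{X(1),M\}\big],\tag{1}$$
where $g_z(x,t)$ is a known Borel function defined for $t\le T(x)$.

**Assumption 1 (Bounded summaries).** We have $|g_z|\le1$. There is a known continuous nondecreasing function $\rho$ on $\mathbb T$, with $\rho(0)=0$, such that
$$|g_z(x,t)-g_z(x,s)|\le\rho(t)-\rho(s)\qquad\text{for } s\le t\le T(x).$$
We put $V=\max\{1,\rho(t_{\max})\}$.

**Example 1 (While guaranteed-survival).** Scale the outcomes to $[0,1]$, and let $A^t$ summarize the trajectory up to time $t$. Taking $g_1=A^t$ and $g_0=-A^t$ gives the contrast $\Delta^{\rm gua}$ of Zhao et al. (2026). Table 1 lists their four weighting schemes and a continuous-time version. In each case Assumption 1 holds for every distribution of the data.

*Table 1: Weighting schemes, for $K\ge2$ and visit times $0=\tau_0<\cdots<\tau_K=1$*

| Type | $A^t$ | $\rho(t)$ | $V$ |
|---|---|---|---|
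| Cumulative (rescaled) | $(K+1)^{-1}\sum_{r=0}^tY^r$ | $t/(K+1)$ | $1$ |
| AUC-based | trapezoidal area over $[0,\tau_t]$ | $\tau_t$ | $1$ |
| Continuous-time AUC | $\int_0^tY^s\,ds$ | $t$ | $1$ |
| Average | $(t+1)^{-1}\sum_{r=0}^tY^r$ | $\log(t+1)$ | $\log(K+1)$ |
| Exit time | $Y^t$ | $t$ | $K$ |

**Example 2 (While extended-survival).** Let $g_1(x,t)$ summarize the outcomes in $(t,T]$, with $g_1(x,T)=0$, and let $g_0=-g_1$. Then (1) is the estimand $\mu^{\rm ext}$ of Zhao et al. For cumulative and AUC weights, $g_1=A^T-A^t$ and $V=1$. The average over $(t,T]$, which their identification results do not cover, satisfies Assumption 1 with $V=K$.

We allow one optional cross-world restriction.

**Assumption 2 (Bounded harm to survival).** For a chosen $\eta\in[0,1]$, $\Pr\{T(0)>T(1)\}\le\eta$.

The choice $\eta=1$ assumes nothing, and $\eta=0$ is monotonicity. We call $P$ *compatible* if some joint law of $\{X(0),X(1)\}$ has marginals $P_0,P_1$ and satisfies Assumption 2. The *identified set* consists of the values of $\theta$ under all such joint laws.

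### 2.3 Related work

Single-visit bounds rest on the trimming argument of Horowitz and Manski (1995). Yang and Small (2016) tighten them using later survival information and ranking assumptions. Semenova, Khandamiryan and Korobka (2026) obtain efficient estimators with covariates and without monotonicity, under regularity and first-stage rate conditions. They and Kwon and Roth (2024) use caps like Assumption 2. For longitudinal outcomes, Ortholand, Lee and Bind (2026) develop Bayesian estimators. Baklicharov, Van Lancker and Vansteelandt (2025) propose a pairwise contrast that randomization identifies, but which can be nonzero when treatment does not affect the outcome.

The closest general method is that of Ji, Lei and Spector (2023). They express bounds through transport duality, learn dual functions on part of the data, and average them on the rest. We borrow this scheme in Section 5. Their limits are asymptotically valid however poor the first stage is, but attaining the sharp bound at rate $n^{-1/2}$ requires conditions on nuisance estimation and margins. In our problem their dual functions would be functions of whole trajectories. We show that two curves suffice, and this removes the need for those conditions.

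Bounding the error of an empirical transport cost through the entropy of its dual functions is an established technique. Hundrieser, Staudt and Munk (2024) use it when one of the two marginals is simple. Here both marginals may be infinite-dimensional.

## 3 Sharp bounds for the full-population estimands

### 3.1 A two-curve formula

Put $\bar\kappa=0$ if $\eta=1$ and $\bar\kappa=5V$ otherwise, and let $H=6+\bar\kappa$. Let $\mathcal A$ be the convex set of triples $a=(a_0,a_1,\kappa)$, where $a_0,a_1$ are real functions on $\mathbb T$ and
$$|a_z|\le H-1,\qquad \rho-a_z\text{ is nondecreasing},\qquad 0\le\kappa\le\bar\kappa .$$
Give a record $x$ in arm $z$ the score
$$f_z^a(x)=\max\Big[\,g_z(x,T)+a_z(T)-z\kappa,\ \ \sup_{t\le T}\{g_z(x,t)-a_{1-z}(t)\}\Big],\tag{2}$$
and put
$$F_a(x_0,x_1)=f_0^a(x_0)+f_1^a(x_1)+\kappa\eta,\qquad\mathcal F=\{F_a:a\in\mathcal A\}.$$
The scores are convex in $a$ and satisfy $|f_z^a|\le H$. Each $F_a$ therefore takes values in an interval of length $R=4H$.

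To interpret (2), suppose that arm $z$ ends an individual's guaranteed period at time $t$. Add $a_z(t)$ to that arm's summary and subtract it from the other arm's summary. This leaves (1) unchanged. A participant is seen in only one arm, so we do not know which arm ends the period, or when. The score takes the largest value over these possibilities. The scalar $\kappa$ is a charge for violating monotonicity.

**Theorem 1.** Suppose Assumption 1 holds and $P$ is compatible. The identified set for $\theta$ is a closed interval, with upper endpoint
$$U=\inf_{a\in\mathcal A}PF_a .\tag{3}$$
Its lower endpoint is minus the upper endpoint for $(-g_0,-g_1)$.

By this symmetry we discuss only $U$ from now on.

The bound $\kappa\le5V$ is essential. Monotonicity is a hard constraint, so one might expect to need an arbitrarily large charge when the survival curves are close. The proof shows that any avoidable violation can be removed by re-pairing individuals along a chain of decreasing death times. The cost of doing so telescopes, however long the chain is.

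### 3.2 Baseline covariates

Suppose the trial also records baseline covariates $L^0$ in a standard Borel space. The two records of an individual must then share the same $L^0$, which can narrow the identified set. Let $\mathcal B_1,\mathcal B_2,\ldots$ be nested finite partitions that generate the Borel sets of the covariate space.

**Corollary 1.** Suppose Assumptions 1 and 2 hold. Let $U_j$ be the infimum in (3) when each stratum of $\mathcal B_j$ has its own two curves and $\kappa$ is common to all strata. Then $U_j$ is the sharp upper bound given the strata, and it decreases to the sharp upper bound given $L^0$.

### 3.3 Connection to visit-by-visit bounds

With one follow-up visit and $\eta=0$, the exit-time contrast is the SACE multiplied by the control survival probability. Theorem 1 then gives the classical trimming bounds, multiplied by that probability. With many visits it can be far more informative than trimming at each visit, because transient fluctuations cancel along a trajectory.

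**Proposition 1.** Consider the cumulative contrast under Assumption 2. In each arm, suppose $Y^t=\tilde Y^t+\varepsilon^t$ for $1\le t\le T$, where $\tilde Y^t\in[0,1]$. Suppose the variables $\varepsilon^t\mathbb I(t\le T)$ are martingale differences with variances at most $\varsigma^2$. Then each sharp bound for $Y$ is within $4\varsigma/\sqrt{K+1}$ of the corresponding sharp bound for $\tilde Y$.

**Example 3 (Transient symptoms).** Suppose no treated patient dies, and $T(0)$ is uniform on $\{0,\ldots,K\}$. Given survival, let the post-baseline outcomes be independent Bernoulli variables, with mean $0.6$ under treatment and $0.5$ under control.

At a visit with control survival probability $p$, trimming confines that visit's contribution to $[(p-0.4)_+-p/2,\ \min(p,0.6)-p/2]$. As $K\to\infty$, the average of these intervals tends to $[-0.07,0.17]$. By Proposition 1, the sharp identified set shrinks to the single point $0.05$.

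## 4 Estimation of the sharp bounds

### 4.1 Estimation

Define
$$\widehat U=\inf_{a\in\mathcal A}\mathbb P_nF_a .$$
This is a finite linear program in which the curves enter only through their values at time zero and at the observed follow-up times (Section S4). It is well defined even if the sample violates Assumption 2. Put
$$\Lambda=\sqrt V\ \text{ if }\eta=1,\qquad\Lambda=V\ \text{ if }\eta<1.$$
Let $\overline{\mathcal F}$ be the closure of $\mathcal F$ in $L^2(P)$, and let $\mathcal F^*=\{F\in\overline{\mathcal F}:PF=U\}$ be the set of optimal scores.

**Theorem 2.** Suppose Assumption 1 holds and $P$ is compatible.

(i) For every $n$, $\ \mathbb E(\widehat U-U)^2\le C\Lambda^2/n$.

(ii) The set $\mathcal F^*$ is nonempty, compact and convex. Moreover, $\sqrt n(\widehat U-U)$ converges in distribution to $\min_{F\in\mathcal F^*}\mathbb GF$, where $\mathbb G$ is the centered Gaussian process with covariance $\mathrm{Cov}_P$.

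For cumulative and AUC summaries $\Lambda=1$, so the error bound does not depend on the number of visits.

### 4.2 Minimax rates for the four weighting schemes

Consider $\Delta^{\rm gua}$ with $K\ge2$ and outcomes in $[0,1]$. Define the minimax risk
$$\mathfrak R_\eta=\inf_{\widetilde U}\ \sup_{P\text{ compatible}}\mathbb E|\widetilde U-U|,$$
where the infimum is over all estimators.

**Theorem 3.** For each of the four discrete-time schemes in Table 1, with $V$ as listed there,
$$c\min\Big(1,\frac V{\sqrt n}\Big)\le\mathfrak R_0\le C\min\Big(1,\frac V{\sqrt n}\Big)$$
and
$$c\min\Big\{\frac1{\log(eV)},\sqrt{\frac V{n\log(eV)}}\Big\}\le\mathfrak R_1\le C\min\Big(1,\sqrt{\frac Vn}\Big).$$

In the worst case, frequent measurement thus costs nothing for cumulative and AUC summaries, little for averages, and a great deal for exit-time summaries. Monotonicity narrows the identified set, but it can make the endpoints harder to estimate.

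## 5 Confidence limits

Fix $\alpha\in(0,1/2)$. An upper confidence limit $\widetilde U$ is *valid* if $\Pr(\theta\le\widetilde U)\ge1-\alpha$ for every $n$ and every joint law satisfying Assumption 2. We judge a valid limit by its expected excess over the sharp bound, $\mathbb E(\widetilde U-U)_+$.

When $\mathcal F^*$ has several elements, $U$ is only directionally differentiable and regular estimation is in general impossible (Hirano and Porter, 2012). There is still an exact benchmark for confidence limits. Let $v(F)=\mathrm{Var}_P(F)$, let $\zeta$ be standard normal with distribution function $\Phi$, and put
$$\sigma_*^2=\min_{F\in\mathcal F^*}v(F),\qquad q=\Phi^{-1}(1-\alpha),\qquad e_\alpha=\mathbb E(q+\zeta)_+ .$$

### 5.1 Construction

Choose $\gamma\in(0,1/2]$. Set $m=\lceil\gamma n\rceil$, $N=n-m$ and $\lambda=R^{-1}\min\{1/2,\ 1/(\gamma\sqrt m)\}$.

1. Using the first $m$ pairs, find $\hat a\in\mathcal A$ minimizing $\mathbb P_mF_a+\lambda v_m(F_a)$, where $v_m$ is the variance under $\mathbb P_m$. This is a finite convex program.
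2. Evaluate $F_{\hat a}$ on the other $N$ pairs. Let $\bar\xi$ and $\hat\sigma$ be the sample mean and standard deviation of these values.
3. Report $\overline U=\bar\xi+\Omega_N$, where $q_N=\Phi^{-1}(1-\alpha+2N^{-1/4})$ and
$$\Omega_N=\begin{cases}R\sqrt{\log(1/\alpha)/(2N)},&N^{-1/4}>\alpha/4,\\[2pt] N^{-1/2}\{q_N\hat\sigma+(q_N+\alpha^{-1/2})RN^{-1/4}\},&\text{otherwise.}\end{cases}$$

Variance penalization is due to Maurer and Pontil (2009). Its role here is to choose among optimal scores. That a bounded mean admits a finite-sample limit of asymptotically Gaussian width was shown by Romano and Wolf (2000).

### 5.2 Validity and optimality

Call $P$ *interior* if, for all bounded $h_z$ with $P_zh_z=0$, the laws $(1+uh_z)P_z$ remain compatible for small $u>0$. When $\eta=1$, every $P$ is interior. For $\eta<1$ it suffices that some joint law satisfy Assumption 2 strictly. For $\eta=0$ in discrete time, it suffices that treated survival strictly exceed control survival at each follow-up visit.

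**Theorem 4.** Suppose Assumption 1 holds.

(i) *Validity.* The limit $\overline U$ is valid.

(ii) *Uniform accuracy.* For every $n$ and every compatible $P$, $\ \mathbb E(\overline U-U)_+\le C_{\alpha,\gamma}\Lambda/\sqrt n$, where $C_{\alpha,\gamma}$ depends only on $\alpha$ and $\gamma$.

(iii) *Accuracy at each distribution.* At every compatible $P$,
$$\limsup_{n\to\infty}\sqrt n\,\mathbb E(\overline U-U)_+\le e_\alpha\Big(\frac{\sigma_*^2+C\Lambda^2\gamma}{1-\gamma}\Big)^{1/2}.$$

(iv) *Lower bound.* At every interior $P$, every valid limit $\widetilde U$ satisfies
$$\liminf_{n\to\infty}\sqrt n\,\mathbb E(\widetilde U-U)_+\ge e_\alpha\sigma_* .$$

Since $\sigma_*\le R/2$, the gap between (iii) and (iv) tends to zero with $\gamma$, uniformly in $P$. Part (iv) applies even to a valid limit designed for the particular distribution $P$.

**Remark 1 (Covariates).** With separate curves in $J$ baseline strata, Theorem 2(i) and Theorem 4(i)–(ii) hold for the stratified bound, with $\sqrt J\Lambda$ in place of $\Lambda$. Refine the strata as in Corollary 1, slowly enough that $J/n\to0$. Then $\overline U$ is valid at every sample size and converges in probability to the sharp bound given $L^0$.

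## 6 Discussion

Full-population effects on outcomes truncated by death can be studied using only the design of a trial. For cumulative and AUC summaries, their sharp bounds can be estimated at the same worst-case rate as a mean. Investigators can report these bounds for several values of $\eta$, next to any point estimate that relies on stronger assumptions. Under the isolation and monotonicity conditions of Proposition 1 of Zhao et al. (2026), their marginal separable effect $\Delta^{\rm sep}(0)$ equals $\Delta^{\rm gua}$, so our limits with $\eta=0$ cover it too.

The results have limitations. The bounds can be wide when mortality is high and patients differ persistently, and sharpness means that only further measurements or assumptions can narrow them. A logarithmic gap remains in Theorem 3 for average and exit-time summaries when $\eta=1$. Our optimality results concern records without covariates, and we have not treated loss to follow-up. Finally, the margin $\Omega_N$ is chosen for a short proof and is conservative at ordinary sample sizes. Any valid margin for a bounded mean can replace it without affecting validity.

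## References

Baklicharov, G., Van Lancker, K. and Vansteelandt, S. (2025). Robust evaluation of treatment effects in longitudinal studies with truncation by death or other intercurrent events. arXiv:2509.10067.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Annals of Statistics* 39.

Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method*. Springer.

Hirano, K. and Porter, J. R. (2012). Impossibility results for nondifferentiable functionals. *Econometrica* 80.

Horowitz, J. L. and Manski, C. F. (1995). Identification and robustness with contaminated and corrupted data. *Econometrica* 63.

Hundrieser, S., Staudt, T. and Munk, A. (2024). Empirical optimal transport between different measures adapts to lower complexity. *Annales de l'Institut Henri Poincaré, Probabilités et Statistiques* 60.

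Imai, K. (2008). Sharp bounds on the causal effects in randomized experiments with "truncation-by-death". *Statistics & Probability Letters* 78.

Ji, W., Lei, L. and Spector, A. (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.

Jiao, J., Han, Y. and Weissman, T. (2018). Minimax estimation of the $L_1$ distance. *IEEE Transactions on Information Theory* 64.

Kwon, S. and Roth, J. (2024). Testing mechanisms. arXiv:2404.11739.

Lee, D. S. (2009). Training, wages, and sample selection: Estimating sharp bounds on treatment effects. *Review of Economic Studies* 76.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probability Theory and Related Fields* 113.

Maurer, A. and Pontil, M. (2009). Empirical Bernstein bounds and sample variance penalization. *Conference on Learning Theory*.

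Ortholand, J., Lee, Y. and Bind, M.-A. C. (2026). Longitudinal outcomes truncated by death: Causal estimands and Bayesian estimators. arXiv:2604.26410.

Robins, J. M. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. *Mathematical Modelling* 7.

Romano, J. P. and Wolf, M. (2000). Finite sample nonparametric inference and large sample efficiency. *Annals of Statistics* 28.

Rubin, D. B. (2006). Causal inference through potential outcomes and principal stratification: Application to studies with "censoring" due to death. *Statistical Science* 21.

Semenova, V., Khandamiryan, G. and Korobka, Y. (2026). Efficient estimation of sharp bounds in a class of potential outcomes models. arXiv:2612.38350.

Shapiro, A. (1991). Asymptotic analysis of stochastic programs. *Annals of Operations Research* 30.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

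van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

Villani, C. (2009). *Optimal Transport: Old and New*. Springer.

Yang, F. and Small, D. S. (2016). Using post-outcome measurement information in censoring-by-death problems. *Journal of the Royal Statistical Society, Series B* 78.

Zhang, J. L. and Rubin, D. B. (2003). Estimation of causal effects via principal stratification when some outcomes are truncated by "death". *Journal of Educational and Behavioral Statistics* 28.

Zhao, R., Stensrud, M. and Wang, L. (2026). Causal inference for all: Marginal estimands for outcomes truncated by death. arXiv:2607.00222.

---

# Supplementary Material

Write $\mathbb G_n=\sqrt n(\mathbb P_n-P)$ and $\|\mathbb G_n\|=\sup_{F\in\mathcal F}|\mathbb G_nF|$. Expectations of suprema are outer expectations where necessary.

## S1: Three lemmas

We first reduce to a compact space. In arm $z$, replace a record $x$ by $(T,\psi)$, where $\psi(t)=g_z(x,t\wedge T)$. Such pairs lie in
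$$\mathcal K=\{(T,\psi):T\in\mathbb T,\ |\psi|\le1,\ |\psi(t)-\psi(s)|\le|\rho(t)-\rho(s)|\text{ for all }s,t\}.$$
With the uniform norm on $\psi$, this set is compact by the Arzelà–Ascoli theorem. Any coupling of the reduced records lifts to a coupling of the original records: draw each original record from its conditional law given its reduction. We may therefore take $\mathcal K$ as the record space in both arms, with $g_z(x,t)=\psi(t)$.

For records $x_0,x_1$ with follow-up times $T_0,T_1$, put
$$\Psi(x_0,x_1)=g_0(x_0,T_0\wedge T_1)+g_1(x_1,T_0\wedge T_1),\qquad D=\{T_0>T_1\}.$$
The function $\Psi$ is continuous and the set $D$ is open. The set $\Pi$ of couplings of $P_0$ and $P_1$ is convex and weakly compact. For $\kappa\ge0$, define
$$U^\kappa=\max_{\pi\in\Pi}\{\pi\Psi-\kappa\pi(D)\},\qquad\eta_*=\min_{\pi\in\Pi}\pi(D).$$

**Lemma 1 (Two curves suffice).** For each $\kappa\ge0$, $U^\kappa$ is the infimum of $P_0f_0^a+P_1f_1^a$ over bounded curves with $\rho-a_z$ nondecreasing. The infimum is unchanged if we also require $|a_z|\le5+\kappa$.

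*Proof.* If $T_0\le T_1$, use the first term of (2) in arm 0, and the second term with $t=T_0$ in arm 1. If $T_0>T_1$, exchange the roles of the arms. In both cases the curve cancels, so
$$f_0^a(x_0)+f_1^a(x_1)\ge\Psi(x_0,x_1)-\kappa\mathbb I_D.$$
Integration shows that $U^\kappa$ is at most the infimum.

For the converse we use Kantorovich duality for bounded upper semicontinuous payoffs (Villani, 2009, Theorem 5.10). It states that $U^\kappa$ is the infimum of $P_0\varphi_0+P_1\varphi_1$ over bounded continuous functions satisfying
$$\varphi_0(x_0)+\varphi_1(x_1)\ge\Psi(x_0,x_1)-\kappa\mathbb I_D\quad\text{for all }x_0,x_1.\tag{S1}$$
Take such a pair, and shift the two functions by opposite constants so that $\min\varphi_1=0$. Then $\varphi_0\ge-2-\kappa$. The right side of (S1) is at most 2, so (S1) remains true after replacing $\varphi_0$ by $\varphi_0\wedge2$ and $\varphi_1$ by $\varphi_1\wedge(4+\kappa)$. Now define
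$$a_z(t)=\sup\{g_{1-z}(x,t)-\varphi_{1-z}(x):x\in\mathcal K,\ T(x)\ge t\}.$$
Then $|a_z|\le5+\kappa$. For $s\le t$, every record allowed in the supremum at $t$ is also allowed at $s$. Assumption 1 therefore gives $a_z(t)\le a_z(s)+\rho(t)-\rho(s)$, so $\rho-a_z$ is nondecreasing.

By the definition of $a_{1-z}$, we have $\varphi_z(x)\ge g_z(x,t)-a_{1-z}(t)$ for every $t\le T(x)$. Next, apply (S1) to $x$ and any record in the other arm whose follow-up time is at least $T=T(x)$. Taking the supremum over those records gives $\varphi_z(x)\ge g_z(x,T)+a_z(T)-z\kappa$. Hence $f_z^a\le\varphi_z$, which proves the converse. ∎

**Lemma 2 (Uniform convergence).** Define $\mathcal F$ using any $\bar\kappa\ge0$ and $H=6+\bar\kappa$. For every $P$, its bracketing numbers satisfy
$$\log N_{[\,]}\{\epsilon,\mathcal F,L^2(P)\}\le C(V+H)/\epsilon\qquad(\epsilon>0).$$
Consequently $\mathcal F$ is $P$-Donsker and $\mathbb E\|\mathbb G_n\|^2\le C(V+H)H$. For the value of $\bar\kappa$ in Section 3.1, this gives $\mathbb E\|\mathbb G_n\|^2\le C\Lambda^2$.

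*Proof.* Put $B=V+2H$ and fix $0<\epsilon\le B$. Each $b_z=\rho-a_z$ is nondecreasing, with values in $[-H,V+H]$. The supremum in (2) has the form
$$\sup_{t\le T}\{h(x,t)+b(t)\},\qquad h=g_z-\rho,\quad b=b_{1-z}.$$
Partition $\mathbb T$ into the nonempty cells $I_j=\{t:j\epsilon\le\rho(t)<(j+1)\epsilon\}$. They are ordered in time and number at most $V/\epsilon+1$. Fix $t_j\in I_j$, put $\beta_j=\sup_{I_j}b$, and let $j(T)$ index the cell containing $T$.

The function $h(x,\cdot)$ varies by at most $2\epsilon$ within a cell, and $b$ is nondecreasing. The supremum is therefore within $2\epsilon$ of
$$\max\Big[h(x,T)+b(T),\ \max_{j<j(T)}\{h(x,t_j)+\beta_j\}\Big].\tag{S2}$$
Letting $\epsilon\to0$ also shows that the scores are measurable.

We now bracket the three ingredients of the scores.

- The sequence $\lfloor\beta_j/\epsilon\rfloor$ is nondecreasing, has at most $V/\epsilon+1$ terms, and has at most $B/\epsilon+2$ possible values per term. There are at most $2^{(V+B)/\epsilon+3}\le2^{5B/\epsilon}$ such sequences.
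- Under any probability measure, the monotone functions into an interval of length $B$ are covered by $\exp(CB/\epsilon)$ brackets of $L^2$ size $\epsilon$ (van der Vaart and Wellner, 1996, Theorem 2.7.5). Apply this to $b_0$ and $b_1$ under the average of the two laws of $T$.
- The scalar $\kappa$ lies in one of at most $\bar\kappa/\epsilon+1$ intervals of length $\epsilon$.

A maximum is monotone and 1-Lipschitz in the uniform norm of its arguments. By (2) and (S2), each combination of these choices yields a bracket for $F_a$ of size $C\epsilon$. Rescaling $\epsilon$ proves the entropy bound, since a single bracket suffices for sizes above $6H$.

The class has envelope $3H$, and its bracketing integral up to $3H$ is at most $C\sqrt{BH}$. A class with finite bracketing integral is Donsker, and $\mathbb E\|\mathbb G_n\|$ is at most a constant times that integral (van der Vaart, 1998, Theorem 19.5 and Corollary 19.35). Finally, $(\mathbb E\|\mathbb G_n\|^2)^{1/2}\le C(\mathbb E\|\mathbb G_n\|+3H)$ by van der Vaart and Wellner (1996, Theorem 2.14.5). ∎

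**Lemma 3 (A bounded charge is exact).** For any $P_0,P_1$, the quantity $U^\kappa+\kappa\eta_*$ is constant for $\kappa\ge5V$.

*Proof.* First let each $P_z$ be the empirical law of $n$ records. By Birkhoff's theorem, both $U^\kappa$ and $\eta_*$ are attained by one-to-one pairings of control and treated records. Call a pair $(i,j)$ *ordered* if $T_{0,i}\le T_{1,j}$.

Take $\kappa>5V$ and a pairing that attains $U^\kappa$. Suppose it does not have the largest possible number of ordered pairs. Its ordered pairs then form a non-maximum matching in the bipartite graph of all ordered pairs. Hence there is an augmenting path
$$i_0,\ j_1,\ i_1,\ \ldots,\ i_{k-1},\ j_k .$$
Here each $(i_{r-1},j_r)$ is ordered, each $(i_r,j_r)$ with $1\le r<k$ is a current ordered pair, and neither $i_0$ nor $j_k$ belongs to a current ordered pair.

Choose a shortest such path. If $T_{0,i_{r-1}}\le T_{0,i_r}$ for some $1\le r<k$, then $(i_{r-1},j_{r+1})$ is ordered and the path can be shortened. Therefore
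$$T_{0,i_0}>T_{0,i_1}>\cdots>T_{0,i_{k-1}}.$$
Re-pair $i_{r-1}$ with $j_r$ for $1\le r\le k$. Unless $i_0$ and $j_k$ were partners, also pair their former partners with each other. The number of pairs that are not ordered falls by at least one.

Consider the change in the sum of $\Psi$ over pairs. For $1\le r<k$, control $i_r$ is still evaluated at its own follow-up time, so its term is unchanged. Treated record $j_r$ is now evaluated at $T_{0,i_{r-1}}$ instead of $T_{0,i_r}$. Together these treated records lose at most
$$\sum_{r=1}^{k-1}\{\rho(T_{0,i_{r-1}})-\rho(T_{0,i_r})\}\le V.$$
At most four other records are affected, and each loses at most $V$. The total loss is at most $5V<\kappa$, which contradicts optimality.

Thus, for $\kappa>5V$, $U^\kappa+\kappa\eta_*$ is the maximum of $\pi\Psi$ over pairings with $\pi(D)=\eta_*$. This does not depend on $\kappa$. Continuity in $\kappa$ covers $\kappa=5V$.

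For general $P_0,P_1$, apply this conclusion to samples of size $n$. By Lemmas 1 and 2, the empirical value of $U^\kappa$ converges in probability to $U^\kappa$ for each fixed $\kappa$. The same holds for $\eta_*$, which equals $-U^1$ when $g_0=g_1=0$. The identity therefore passes to the limit. ∎

## S2: Proofs for Section 3

*Proof of Theorem 1.* The set $\{\pi\in\Pi:\pi(D)\le\eta\}$ is nonempty, convex and compact. The map $\pi\mapsto\pi\Psi$ is linear and continuous, so its image is a closed interval.

If $\eta=1$, the upper endpoint is $U^0$, and Lemma 1 gives (3). Otherwise, Sion's minimax theorem gives
$$U=\max_{\pi\in\Pi}\inf_{\kappa\ge0}\{\pi\Psi-\kappa\pi(D)+\kappa\eta\}=\inf_{\kappa\ge0}(U^\kappa+\kappa\eta).$$
The theorem applies because $\Pi$ is compact and convex, and the objective is affine in each argument and upper semicontinuous in $\pi$. Compatibility means $\eta\ge\eta_*$. By Lemma 3,
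$$U^\kappa+\kappa\eta=(U^\kappa+\kappa\eta_*)+\kappa(\eta-\eta_*)$$
is nondecreasing for $\kappa\ge5V$. We may therefore restrict to $\kappa\le5V$, and Lemma 1 gives (3). ∎

*Proof of Corollary 1.* For a finite partition, restrict $\Pi$ to couplings under which the two stratum labels agree. Then $U^\kappa$ and $\eta_*$ are probability-weighted averages of their within-stratum versions. Apply Lemmas 1 and 3 in each stratum. The proof of Theorem 1 then shows that $U_j$ is sharp.

Next, encode $L^0$ by its sequence of stratum labels. This is an injective Borel map into a compact product of finite sets. Consider the couplings with $\pi(D)\le\eta$ under which the first $j$ labels agree. These form a decreasing sequence of nonempty compact sets. Their intersection consists of the couplings with $\pi(D)\le\eta$ under which the covariates agree. The maxima of the continuous function $\pi\mapsto\pi\Psi$ decrease to its maximum over that intersection. ∎

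*Proof of Proposition 1.* A coupling of the two records based on $Y$ extends to include the records based on $\tilde Y$, by conditional sampling within each arm. The converse also holds, and follow-up times are unchanged. Under any such extension, the two contrasts differ by at most
$$\sum_{z=0}^1\frac1{K+1}\,\mathbb E\max_{t\le K}\Big|\sum_{r=1}^t\varepsilon^r(z)\,\mathbb I\{r\le T(z)\}\Big|.$$
Each expectation involves only one arm, and Doob's inequality bounds it by $2\varsigma\sqrt K$. Taking maxima and minima over couplings proves the claim. ∎

## S3: Proofs for Section 4

*Proof of Theorem 2.* Theorem 1 gives $|\widehat U-U|\le\|\mathbb G_n\|/\sqrt n$, so (i) follows from Lemma 2.

Lemma 2 also shows that $\overline{\mathcal F}$ is compact. Hence $\mathcal F^*$ is nonempty and compact. To prove convexity, take $F,F'\in\mathcal F^*$ and $u\in[0,1]$. Choose $a^k,a'^k\in\mathcal A$ with $F_{a^k}\to F$ and $F_{a'^k}\to F'$ in $L^2(P)$. Convexity of the scores gives
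$$uF_{a^k}+(1-u)F_{a'^k}-F_{ua^k+(1-u)a'^k}\ge0.$$
The first two terms together have mean tending to $U$, and the subtracted function has mean at least $U$. The difference therefore tends to zero in $L^1(P)$, and also in $L^2(P)$ because it is bounded. Thus $uF+(1-u)F'\in\mathcal F^*$.

The limit law follows by the argument of Shapiro (1991). We have
$$\sqrt n(\widehat U-U)=\inf_{F\in\mathcal F}\{\sqrt n(PF-U)+\mathbb G_nF\}.$$
The right side is 1-Lipschitz in the process $\mathbb G_n$ for the uniform norm. If $\mathbb G_n$ is replaced by a fixed function that is uniformly continuous in $L^2(P)$, compactness shows that the infimum converges to that function's minimum on $\mathcal F^*$. The Donsker property and the extended continuous mapping theorem give (ii). ∎

*Proof of Theorem 3.* The upper bounds follow from Theorem 2 and $|U|\le1$. We prove the lower bounds in four steps.

*Step 1: bounded $V$.* Let nobody die, and let baseline and control outcomes be zero. Let all later outcomes of a treated patient equal one Bernoulli$(p)$ variable. Under each scheme, $U=wp$ for a known $w\ge1/2$. Estimating $p$ has minimax risk at least $c/\sqrt n$. This proves both lower bounds whenever $V$ is below any fixed constant, and in particular for cumulative and AUC weights.

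*Step 2: exit time with $\eta=0$.* Keep baseline and control outcomes at zero. Let $T(1)$ have mass $1/(2K)$ at each of $1,\ldots,K$, with additional masses $1/4$ at $0$ and at $K$. Set $Y^t(1)=\mathbb I\{1\le t<T(1)\}$.

If $T(0)$ has the same law as $T(1)$, monotonicity forces $T(0)=T(1)$, so $U=0$. Now change the law of $T(0)$ by moving mass
$$\delta=\min\{1/(2K),\ 1/(4\sqrt n)\}$$
from $K$ to $0$. One monotone coupling places mass $\delta$ on $\{T(0),T(1)\}=(t-1,t)$ for each $t=1,\ldots,K$, and the remaining mass on the diagonal. Hence $U\ge(K-1)\delta$.

The $\chi^2$ divergence between the two control laws is at most $8\delta^2$. The total variation distance between the two sample distributions is thus at most $\frac12(e^{1/2}-1)^{1/2}<\frac12$. Le Cam's two-point bound gives $\mathfrak R_0\ge c\min(1,K/\sqrt n)$.

*Step 3: exit time with $\eta=1$.* We embed the estimation of an $L_1$ distance and match moments, following Lepski et al. (1999), Cai and Low (2011) and Jiao et al. (2018).

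Put $J=\lfloor K/2\rfloor$, which by Step 1 we may take to be large. Let baseline and control outcomes be zero and let $T(1)=K$. Let the treated trajectory be the indicator of one visit, chosen uniformly from $\{1,\ldots,2J\}$. For $u_1,\ldots,u_J\in[-1,1]$ and $\delta\in(0,1]$, set
$$\Pr\{T(0)=2j-1\}=\frac{1+\delta u_j}{2J},\qquad\Pr\{T(0)=2j\}=\frac{1-\delta u_j}{2J}.$$
The estimand is the probability that $T(0)$ equals the chosen visit. The maximal coupling gives
$$U=1-\frac\delta{2J}\sum_{j=1}^J|u_j|.$$

For each even $k\ge2$, there are laws $\nu_0,\nu_1$ on $[-1,1]$ whose first $k$ moments agree and whose means of $|u|$ differ by at least $c_0/k$, where $c_0>0$ is universal. This is Lemma 1 of Cai and Low (2011), combined with Bernstein's theorem on polynomial approximation of $|u|$. Let $k$ be the smallest even integer at least $\log(8J)$, and put $\delta^2=\min\{1,Jk/(e^3n)\}$. Consider the two priors that draw the $u_j$ independently from $\nu_0$ or from $\nu_1$.

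Condition on the pair $\{2j-1,2j\}$ into which each control observation falls. The law of these memberships does not depend on the prior. If pair $j$ contains $n_j$ observations, encode them by signs $s_i=\pm1$. Given $u_j$, the signs have density $\prod_i(1+\delta u_js_i)$ relative to the uniform law.

Products of distinct signs are orthonormal. The squared $L^2$ distance between the two mixture densities for pair $j$ is therefore at most $4\sum_{r>k}\binom{n_j}r\delta^{2r}$. Moreover, for $r>k$,
$$\mathbb E\binom{n_j}r\delta^{2r}=\binom nr\Big(\frac{\delta^2}J\Big)^r\le\Big(\frac{en\delta^2}{rJ}\Big)^r\le e^{-2r}.$$
Total variation distance is at most half the $L^2$ distance, and it is subadditive over independent pairs. By Jensen's inequality, the two mixture laws of the data are within $Je^{-k}\le1/8$ in total variation.

The prior means of $U$ differ by some $d\ge c_0\delta/(2k)$, and its prior variances are at most $\delta^2/(16J)$. For large $J$, Chebyshev's inequality puts $U$ within $d/4$ of its mean with probability at least $7/8$ under each prior.

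Given any estimator $\widetilde U$, the test that chooses the nearer prior mean has error probabilities summing to at least $7/8$. The two probabilities of $|\widetilde U-U|\ge d/4$ therefore sum to at least $5/8$. Hence
$$\mathfrak R_1\ge c\,\frac\delta k\ge c\min\Big\{\frac1{\log(eK)},\sqrt{\frac K{n\log(eK)}}\Big\}.$$

*Step 4: average weights.* Put $K'=\lfloor\log_3(K+1)\rfloor$ and $t_j=3^j-1$. By Step 1 we may assume $K'\ge2$. Take any record from Step 2 or Step 3 with $K'$ visits, and write $y^j\in\{0,1\}$ for its outcomes. Map follow-up time $j$ to $t_j$. With $p_j=(1+y^j)/3$, define
$$Y^0=p_0,\qquad Y^r=\frac{3p_j-p_{j-1}}2\in\Big[\frac16,\frac56\Big]\quad\text{for }t_{j-1}<r\le t_j.$$
By induction, the running average at $t_j$ equals $p_j$. The map is injective and preserves the order of follow-up times. Under every coupling, the average contrast is one third of the original exit-time contrast. Since $K'$ is of order $\log(K+1)$, Steps 2 and 3 complete the proof. ∎

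## S4: Computation and proofs for Section 5

*Computation.* Let $\mathbb S$ consist of zero and the follow-up times in the sample being used. For $a\in\mathcal A$, keep $\kappa$ and define
$$\tilde a_z(t)=\min\{H-1,\ a_z(s)+\rho(t)-\rho(s)\},$$
where $s$ is the last point of $\mathbb S$ not after $t$. Then $\tilde a\in\mathcal A$ and $\tilde a_z\ge a_z$, with equality on $\mathbb S$. Thus $F_{\tilde a}\le F_a$ at every sample pair. At a sample record, the supremum in (2) becomes
$$\max\Big[\sup_{t\le T}g_z(x,t)-(H-1),\ \max_{s\in\mathbb S,\,s\le T}\{g_z(x,s)-a_{1-z}(s)\}\Big].$$
This is a finite maximum of affine functions of the curve values on $\mathbb S$, so $\widehat U$ is the value of a linear program.

Now regard the criterion of Section 5.1 as a function of the $m$ sample scores $\xi_i$. It is convex, with partial derivatives $m^{-1}\{1+2\lambda(\xi_i-m^{-1}\sum_l\xi_l)\}$. These are nonnegative on the range of the scores because $2\lambda R\le1$. The same reduction therefore gives a continuous convex program on a compact finite-dimensional set. We let $\hat a$ be a measurable choice of minimizer.

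*Proof of Theorem 4.* Write $\widehat F=F_{\hat a}$ and $\mathcal E=P\widehat F-U$. Theorem 1 gives $\mathcal E\ge0$.

*(i)* Condition on the first $m$ pairs, and put $\mu=P\widehat F$ and $\sigma^2=v(\widehat F)$. Since $\theta\le U\le\mu$, it suffices to show $\Pr(\mu>\bar\xi+\Omega_N)\le\alpha$. In the first case of the definition of $\Omega_N$, this is Hoeffding's inequality.

In the second case, suppose first that $\sigma\le RN^{-1/4}$. Then $\Omega_N\ge\sigma/\sqrt{\alpha N}$, and Chebyshev's inequality applies. Otherwise, the Berry–Esseen theorem gives
$$\Pr(\mu-\bar\xi>q_N\sigma/\sqrt N)\le\alpha-2N^{-1/4}+\frac R{\sigma\sqrt N}\le\alpha-N^{-1/4}.$$
For $N\ge3$, the variance of the unbiased sample variance is at most the fourth central moment divided by $N$, and hence at most $R^2\sigma^2/N$. Since $|\hat\sigma-\sigma|\le|\hat\sigma^2-\sigma^2|/\sigma$,
$$\mathbb E(\hat\sigma-\sigma)^2\le R^2/N.\tag{S3}$$
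This inequality holds for every $\sigma$, trivially so when $\sigma=0$. It implies $\sigma\le\hat\sigma+RN^{-1/4}$, and hence $\Omega_N\ge q_N\sigma/\sqrt N$, except with probability at most $N^{-1/2}$. The two error probabilities sum to at most $\alpha$.

*(ii)* The definition of $\hat a$ gives $\mathcal E\le2\|\mathbb G_m\|/\sqrt m+\lambda R^2$. By Lemma 2 and $R\le C\Lambda$,
$$\mathbb E\,\mathcal E^2\le C\Lambda^2/(\gamma^2m).\tag{S4}$$
Also $\mathbb E|\bar\xi-\mu|\le R/\sqrt N$, and $\Omega_N$ is at most $R/\sqrt N$ times a constant depending only on $\alpha$. Since $m\ge\gamma n$ and $N\ge n/3$, part (ii) follows.

*(iii)* Put $d_m=\sup_{F\in\mathcal F}|v_m(F)-v(F)|$. Both $\mathcal F$ and its class of squares are bounded and have finite bracketing numbers, so $\mathbb Ed_m\to0$. For large $m$, $\lambda=1/(R\gamma\sqrt m)$. For every $F\in\mathcal F$, optimality of $\hat a$ gives
$$P\widehat F-PF+\lambda\{v(\widehat F)-v(F)\}\le m^{-1/2}\,\mathbb G_m(F-\widehat F)+2\lambda d_m.\tag{S5}$$

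We first bound the variance. Let $F$ approach a minimum-variance element of $\mathcal F^*$. Since $\mathcal E\ge0$, we obtain $v(\widehat F)\le\sigma_*^2+2R\gamma\|\mathbb G_m\|+2d_m$. Therefore
$$\limsup_{n\to\infty}\mathbb E\,v(\widehat F)\le\sigma_*^2+C\Lambda^2\gamma.\tag{S6}$$

We next show that the bias is negligible:
$$\sqrt m\,\mathbb E\,\mathcal E\to0.\tag{S7}$$
Fix $\delta>0$. By compactness, there is $\epsilon>0$ such that every $F\in\overline{\mathcal F}$ with $PF\le U+\epsilon$ is at $L^2(P)$ distance less than $\delta$ from $\mathcal F^*$. Let $\omega_m(\delta)$ be the supremum of $|\mathbb G_m(F-F')|$ over $F,F'\in\mathcal F$ at distance less than $\delta$. For such pairs, $|v(F)-v(F')|\le R\delta$.

On the event $\{\mathcal E\le\epsilon\}$, let $F$ in (S5) approach a point of $\mathcal F^*$ at distance less than $\delta$ from $\widehat F$. This gives
$$\sqrt m\,\mathcal E\le\omega_m(\delta)+\frac{R\delta+2d_m}{R\gamma}.$$
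The complementary event contributes at most $\sqrt m\,\mathbb E\,\mathcal E^2/\epsilon$ to $\sqrt m\,\mathbb E\,\mathcal E$, and this tends to zero by (S4). The Donsker property and the second-moment bound in Lemma 2 give $\lim_{\delta\to0}\limsup_m\mathbb E\,\omega_m(\delta)=0$. This proves (S7).

Finally, condition again on the first $m$ pairs. The Wasserstein form of the Berry–Esseen theorem bounds the $W_1$ distance of a standardized independent sum from $\zeta$ by a constant times the sum of the third absolute moments of its terms (Chen, Goldstein and Shao, 2011, Chapter 3). Thus $\sqrt N(\bar\xi-\mu)$ is within $CR/\sqrt N$ of $\sigma\zeta$ in that distance. Also $\sqrt N\Omega_N=q\hat\sigma+o(1)$, uniformly in the data. With (S3), the conditional expectation satisfies
$$\sqrt N\,\mathbb E(\bar\xi+\Omega_N-\mu)_+\le e_\alpha\,v(\widehat F)^{1/2}+o(1),$$
uniformly in the first $m$ pairs. Now use $(\overline U-U)_+\le\mathcal E+(\bar\xi+\Omega_N-\mu)_+$, Jensen's inequality, (S6), (S7) and $N/n\to1-\gamma$.

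*(iv)* We may assume $\sigma_*>0$. Let $F^*$ minimize the variance over $\mathcal F^*$. Because that set is convex,
$$\mathrm{Cov}_P(F,F^*)\ge\sigma_*^2\quad\text{for all }F\in\mathcal F^*.\tag{S8}$$
The function $F^*$ is an $L^2$ limit of uniformly bounded additive functions. Hence $F^*-U=h_0(x_0)+h_1(x_1)$, with $h_z$ bounded and $P_zh_z=0$.

Let $P^u$ be the product of the laws $(1+uh_z)P_z$. It is compatible for small $u>0$ because $P$ is interior. By Theorem 1 and additivity of the scores, its sharp bound is
$$U(P^u)=\min_{F\in\overline{\mathcal F}}\{PF+u\,\mathrm{Cov}_P(F,F^*)\}.$$
As $u\downarrow0$, every limit point of the minimizers belongs to $\mathcal F^*$. Since $PF\ge U$ on $\overline{\mathcal F}$, inequality (S8) implies
$$U(P^u)\ge U+u\sigma_*^2-o(u).$$

Fix $0<\delta<\delta'$, and take $u=\delta'/(\sigma_*^2\sqrt n)$. For large $n$, $U(P^u)>U+\delta/\sqrt n$. The bound $U(P^u)$ is attained by a joint law satisfying Assumption 2. Validity therefore implies that the event $\{\widetilde U\le U+\delta/\sqrt n\}$ has probability at most $\alpha$ under $P^u$.

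Put $s=\delta'/\sigma_*$. A Taylor expansion shows that, under $P$, the sample log likelihood ratio of $P^u$ to $P$ converges to a normal law with mean $-s^2/2$ and variance $s^2$. By the Neyman–Pearson lemma, the probability of the same event under $P$ has limit superior at most $\Phi(s-q)$. Letting $\delta'\downarrow\delta$ gives
$$\liminf_{n\to\infty}\Pr\{\sqrt n(\widetilde U-U)>\delta\}\ge\Phi(q-\delta/\sigma_*).$$
Integrate over $\delta>0$ and apply Fatou's lemma. The right side integrates to $\sigma_*\mathbb E(q+\zeta)_+=e_\alpha\sigma_*$. ∎

*Proof of Remark 1.* Construct the brackets of Lemma 2 separately under the conditional laws in each stratum. Combining them multiplies the entropy bound by $J$ and leaves the envelope unchanged. Thus $\mathbb E\|\mathbb G_n\|^2\le CJ\Lambda^2$, and the proofs of Theorem 2(i) and Theorem 4(i)–(ii) apply to the stratified bound $U_j$.

If $J/n\to0$, then $\mathbb E(\overline U-U_j)_+\to0$. In the other direction, $\overline U\ge U_j-|\bar\xi-\mu|$, and $\mathbb E|\bar\xi-\mu|\le R/\sqrt N$. Corollary 1 now gives the stated convergence. ∎
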